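\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, hmargin=2.7cm, vmargin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\define}{\textbf}
\newcommand{\vp}{\varphi}
\newcommand{\ab}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak Periodicity for Clusters of Prime-Squared Cardinality]{An Elementary Proof of Weak Periodicity for Clusters of Prime-Squared Cardinality in $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a short proof of Khetan's theorem that a set of $p^2$ points, $p$ a prime, which tiles $\Z^3$ by translations admits a tiling that is a finite disjoint union of $1$-periodic sets.
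	The proof uses no measure theory, spectral theory or equidistribution, and it finds such a tiling in the orbit closure of every tiling.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite set $F\subseteq\Z^n$ is called a \emph{cluster}, and a set $T\subseteq \Z^n$ is an $F$-\emph{tiling} if the translates $F+t$, $t\in T$, partition $\Z^n$.
The \emph{periodic tiling conjecture} (see \cite{LW}) predicted that a cluster which has a tiling also has a \emph{fully periodic} one, meaning one whose periods form a subgroup of finite index.
Szegedy \cite{Sz} confirmed this when $|F|$ is a prime or $4$.
Bhattacharya \cite{Bh} confirmed it in $\Z^2$, his main step being to find a \emph{weakly periodic} tiling: one that splits into finitely many sets, each having a nonzero period.
Greenfeld and Tao showed that all tilings of $\Z^2$ are weakly periodic \cite{GT1}, and that the conjecture fails in high dimensions \cite{GT2}.
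A recent preprint \cite{OA} gives a counterexample in $\Z^3$.

Khetan \cite[Theorem 4.1]{Kh} proved that a cluster of cardinality $p^2$, $p$ a prime, which tiles $\Z^3$ has a weakly periodic tiling.
His proof is a case analysis of the support of a spectral measure.
The hardest case \cite[Appendix C]{Kh} adapts Bhattacharya's argument: it applies Weyl's equidistribution theorem to ergodic averages modulo $1$, and then treats separately the ergodic components on which the tiling has density $1/2$.
Tan and Zhang \cite{TZ1, TZ2} have since obtained full periodicity in that case, and also for clusters of cardinality $9$ in every dimension.
Their arguments again pass through invariant measures, equidistribution and exceptional sets of density $1/2$.

In this paper we prove Khetan's theorem without any of these tools, and without using an earlier periodicity theorem.
The only results quoted in the proof are Hilbert's Nullstellensatz and Newton's identities.
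We obtain slightly more than the original statement, since the weakly periodic tiling is found in the orbit closure of any given tiling (see Theorem \ref{theorem:main}).

\subsection{Overview of the Proof}

Among the subspaces of $\R^3$ spanned by differences of points of $F$, consider those whose translates all meet $F$ in a multiple of $p$ points, and let $V_1,\ldots,V_m$ be the minimal ones.
The Nullstellensatz shows that every tiling is annihilated by a product of $m$ difference operators, one along each $V_j$.
If $m\leq 2$, this gives weak periodicity at once.
If $m\geq 3$, a counting argument shows that every $V_j$ is a plane.

The new step handles the planes.
Assume $0\in F$.
To each nonzero $a\in F$ we attach a finite index subgroup $\Lambda_a$.
Suppose that a tiling $T$ has no period on a coset $C$ of $\Lambda_a$.
Sliding $T$ along $a$ and taking limits, we find two tilings which differ on $C$ but agree on a half-space of $C$.
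The annihilator forces their difference to be periodic along a plane transverse to $a$, so one of the two contains a whole planar lattice.
By the dilation lemma, that tiling avoids the coset $C-a$.
Therefore, if $T$ is chosen to meet as few cosets as possible, it has a period on every coset of $\Lambda_a$ that meets $T+a$.
Since the sets $T+a$, $a\in F$, cover $\Z^3$, the theorem follows.

Several ingredients come from earlier work.
The idea of looking at sections of $F$ of size divisible by $p$, and the count in Lemma \ref{lemma:planes}, are Khetan's \cite{Kh}.
Deriving a product of difference operators from dilations and the Nullstellensatz is the method of Kari and Szabados \cite{KS}; see also \cite{HK}.
The partition of $F$ in Lemma \ref{lemma:annihilator} appears in spectral form in \cite{TZ1}.
The construction of two configurations agreeing on a half-space goes back to Boyle and Lind \cite{BL}, and it is combined with annihilators in \cite{KM, Ka}.
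Finally, the way a planar lattice empties a coset is a combinatorial counterpart of the positivity argument in \cite{GT1}.

\subsection{Organization of the Paper}

Section \ref{section:preliminaries} fixes the notation and records two cancellation rules.
Section \ref{section:lemmas} contains the counting argument, the annihilator and the half-space argument.
These are put together in Section \ref{section:result}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Tilings and Periodicity}

\begin{definition}
	A cluster $F\subseteq\Z^3$ is \define{exact} if it has an $F$-tiling.
	A \define{period} of a set $S\subseteq \Z^3$ is a vector $v\in\Z^3$ with $S+v=S$.
	The set $S$ is \define{$1$-periodic} if it has a nonzero period, and \define{weakly periodic} (or $1$-weakly periodic) if it is a finite disjoint union of $1$-periodic sets.
\end{definition}

We say that subsets $T_n$ of $\Z^3$ \define{converge} to $T$ if $1_{T_n}\to 1_T$ pointwise.
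By a diagonal argument, every sequence of subsets has a convergent subsequence.
The \define{orbit closure} of $T$ is the set of all limits of sequences of translates of $T$.
It is closed under translations and limits.
A limit of $F$-tilings is an $F$-tiling, because whether a given point is covered exactly once depends on only finitely many values of $1_T$.

\subsection{Algebraic Formulation}

For $v\in\Z^3$ write $U^v=u_1^{v_1}u_2^{v_2}u_3^{v_3}$, and write $z^v$ for the value of this monomial at $z\in(\C^\times)^3$.
The ring $\C[U^\pm]$ of Laurent polynomials acts on functions $\vp:\Z^3\to\C$ by $(U^v\vp)(x)=\vp(x-v)$, and $Q$ \define{annihilates} $\vp$ if $Q\vp=0$.
For a vector $v$ and a finite set $S$ put
\[
	\Delta_v=U^v-1,\qquad P_S=\sum_{a\in S}U^a .
\]
Thus $T$ is an $F$-tiling exactly when $P_F1_T=1$.
We use the Nullstellensatz in the following form: if $Q\in\C[U^\pm]$ vanishes at every common zero in $(\C^\times)^3$ of an ideal $I\subseteq\C[U^\pm]$, then $Q^k\in I$ for some $k\geq1$.

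\begin{lemma}
	\label{lemma:cancellation}
	Let $\vp:\Z^3\to\C$, $Q\in\C[U^\pm]$ and $v\in\Z^3$.
	\begin{enumerate}
		\item[(a)] If $\vp$ is bounded and $\Delta_v^2Q\vp=0$, then $\Delta_vQ\vp=0$.
		\item[(b)] Let $w\in\R^3$ satisfy $v\cdot w\neq0$. If $\vp$ vanishes on $\set{x:\ x\cdot w<0}$ and $\Delta_vQ\vp=0$, then $Q\vp=0$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Fix $x$ and consider the sequence $k\mapsto (Q\vp)(x+kv)$, $k\in\Z$.
	In (a) it is a bounded arithmetic progression, hence constant.
	In (b) it is constant, and it vanishes when $k(v\cdot w)$ is sufficiently negative.
\end{proof}

\section{Preparatory Lemmas}
\label{section:lemmas}

Throughout this section $p$ is a prime and $F\subseteq\Z^3$ is a cluster with $|F|=p^2$ and $0\in F$.

\subsection{A Combinatorial Lemma}

\begin{definition}
	A linear subspace $V$ of $\R^3$ is \define{divisible} if it is spanned by a subset of $F-F$ and $p$ divides $|F\cap(x+V)|$ for every $x\in\R^3$.
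\end{definition}

There are finitely many divisible subspaces.
The span of $F-F$ is one of them, and $\set0$ is not.
Let $V_1,\ldots,V_m$ be the distinct divisible subspaces that are minimal under inclusion.
Then $m\geq1$, and every divisible subspace contains some $V_j$.

\begin{lemma}
	\label{lemma:planes}
	\emph{(Compare \cite[Lemma 3.2]{Kh})}
	If $m\geq3$, then every $V_j$ is a plane.
\end{lemma}
\begin{proof}
	No $V_j$ contains another, so none is $\R^3$.
	Suppose that one of them, say $V_1$, is a line, and let $j\geq2$.
	Then $V_1\cap V_j=\set0$.
	Since $|F|=p^2$, at most $p$ translates of $V_j$ meet $F$.
	For $a\in F$ the line $a+V_1$ contains at least $p$ points of $F$, no two in the same translate of $V_j$.
	Hence $(a+V_1)\cap(b+V_j)$ contains a point of $F$ for all $a,b\in F$.

	Write $F_i=F\cap V_i$.
	For $a\in F_j$ and $b\in F_1$ the point just found is $a+b$.
	These sums are distinct, and $|F_1|,|F_j|\geq p$ because both sets contain $0$.
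	So $|F_1|=|F_j|=p$ and $P_F=P_{F_1}P_{F_j}$.
	As $\C[U^\pm]$ is an integral domain, it follows that $F_2=F_3$.
	Moreover $F$ is a disjoint union of translates of $F_2$, so $\Span F_2$ is divisible.
	It lies in both $V_2$ and $V_3$, and minimality gives $V_2=V_3$, a contradiction.
\end{proof}

\subsection{Algebraic Lemmas}

The next lemma is well known \cite{Ti, Sz, HK}.
We include the standard proof, as given for instance in \cite{TZ1}.

\begin{lemma}
	\label{lemma:dilation}
	\textit{\textbf{Dilation Lemma.}}
	Let $T$ be an $F$-tiling and let $r\geq1$ be coprime to $|F|$.
	Then $T$ is an $rF$-tiling, where $rF=\set{ra:\ a\in F}$.
	In particular, no two points of $T$ differ by $\pm ra$ with $a\in F\setminus\set0$.
\end{lemma}
\begin{proof}
	Since $|rF|=|F|$, we may dilate by one prime factor at a time, so assume that $r$ is prime.
	Let $g=P_{rF}1_T$.
	From $P_{rF}\equiv P_F^{\,r}\pmod r$ we get $g\equiv|F|^{r-1}\not\equiv0\pmod r$, so $g\geq1$ everywhere.
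	But $P_Fg=P_{rF}P_F1_T=|F|$, which forces $g=1$.
	The last assertion says that $T$ and $T+ra$ are disjoint, and this holds because $0$ and $ra$ are distinct points of $rF$.
\end{proof}

For $S\subseteq F-F$, the group $\ab S$ generated by $S$ has finite index in $\Z^3\cap\Span S$.
Let $N$ be $p$ times the product of these indices over all $S$, so that
\begin{equation}
	\label{equation:N}
	N\Z^3\cap\Span S\subseteq p\ab S\qquad\text{for all } S\subseteq F-F.
\end{equation}
Put $H_j=N\Z^3\cap V_j$.
This subgroup of $\Z^3$ spans $V_j$.

\begin{lemma}
	\label{lemma:annihilator}
	If $T$ is an $F$-tiling, then $\Delta_{h_1}\cdots\Delta_{h_m}1_T=0$ for all $h_1\in H_1,\ldots,h_m\in H_m$.
\end{lemma}
\begin{proof}
	Let $Q=\Delta_{h_1}\cdots\Delta_{h_m}$, and let $I$ be the ideal of all Laurent polynomials that annihilate $1_T$.
	It is enough to show that $Q(z)=0$ at every common zero $z$ of $I$.
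	Indeed, the Nullstellensatz then gives $Q^k1_T=0$ for some $k$, and Lemma \ref{lemma:cancellation}(a) removes the repeated factors.

	Clearly $Q(1,1,1)=0$, so assume that $z^v\neq1$ for some $v$.
	Lemma \ref{lemma:dilation} gives $\Delta_vP_{rF}\in I$ for all $r\geq1$ with $p\nmid r$, and hence $\sum_{a\in F}(z^a)^r=0$ for these $r$.
	Let $\omega=e^{2\pi i/p}$.
	The lists $(z^a)_{a\in F}$ and $(\omega z^a)_{a\in F}$ have the same $r$-th power sum for every $r\geq1$: the sums agree term by term if $p\mid r$, and both vanish otherwise.
	By Newton's identities, each list is a rearrangement of the other.
	So for every $c\in\C^\times$ the $p$ values $c,\omega c,\ldots,\omega^{p-1}c$ occur equally often among the $z^a$.
	It follows that every level set of the map $a\mapsto z^{pa}$ on $F$ has size divisible by $p$.

	Let $S=\set{a-b:\ a,b\in F,\ z^{pa}=z^{pb}}$.
	Each translate of $\Span S$ meets $F$ in a union of these level sets.
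	Thus $\Span S$ is divisible, and it contains some $V_j$.
	By \eqref{equation:N} we have $h_j\in p\ab S$, so $z^{h_j}=1$ and $Q(z)=0$.
\end{proof}

\subsection{A Compactness Lemma}

In this subsection we assume that every $V_j$ is a plane.
For $a\in F\setminus\set0$ define
\begin{equation}
	\label{equation:Lambda}
	J_a=\set{j:\ a\notin V_j},\qquad \Lambda_a=\bigcap_{j\in J_a}(H_j+\Z pa),
\end{equation}
with $\Lambda_a=\Z^3$ if $J_a$ is empty.
Each group in the intersection has rank $3$, so $\Lambda_a$ has finite index in $\Z^3$.
Since $pa\in\Lambda_a$, we have
\begin{equation}
	\label{equation:splitting}
	\Lambda_a=(H_j\cap\Lambda_a)+\Z pa\qquad\text{for every } j\in J_a.
\end{equation}

\begin{lemma}
	\label{lemma:emptying}
	Let $T$ be an $F$-tiling, let $a\in F\setminus\set0$, and let $C$ be a coset of $\Lambda_a$ such that $T\cap C$ is not $1$-periodic.
	Then the orbit closure of $T$ contains a tiling $T'\subseteq T+\Lambda_a$ which is disjoint from $C-a$.
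\end{lemma}
\begin{proof}
	Write $\Lambda=\Lambda_a$ and $J=J_a$.
	After translating $T$ we may assume that $C=\Lambda$.
	Let $f=1_{T\cap\Lambda}$.

	\emph{Two tilings that agree on a half-space of $\Lambda$.}
	For each $n\geq1$, the pigeonhole principle gives distinct $s_n,t_n\in\Z Na\subseteq\Lambda$ such that
	\[
		f(x+s_n)=f(x+t_n)
	\]
	for all $x\in\Z^3$ of Euclidean norm $\norm x\leq n$.
	This equality fails for some $x$, since $T\cap\Lambda$ is not $1$-periodic.
	Let $x_n$ be a point of least norm at which it fails, so that $\norm{x_n}>n$.
	Exchanging $s_n$ and $t_n$ if necessary, we have $f(x_n+s_n)=1$ and $f(x_n+t_n)=0$.
	In particular $x_n\in\Lambda$.
	Pass to a subsequence along which
	\[
		x_n/\norm{x_n}\to w,\qquad T-x_n-s_n\to T',\qquad T-x_n-t_n\to T''.
	\]
	All these translations are by elements of $\Lambda$.
	Hence $T'\subseteq T+\Lambda$, and the function $\delta=1_{T'\cap\Lambda}-1_{T''\cap\Lambda}$ satisfies
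	\begin{equation}
		\label{equation:delta}
		\delta(y)=\lim_{n}\,\bigl[f(x_n+y+s_n)-f(x_n+y+t_n)\bigr].
	\end{equation}
	Thus $\delta(0)=1$.
	If $y\cdot w<0$, then $\norm{x_n+y}^2-\norm{x_n}^2=2\,x_n\cdot y+\norm y^2$ is negative for large $n$, and the choice of $x_n$ gives $\delta(y)=0$.

	\emph{The difference is periodic along a plane.}
	Let $h_j\in H_j\cap\Lambda$ for $j\in J$, and let $v\in\Z Na$.
	For $j\notin J$ we have $v\in H_j$, so we may apply Lemma \ref{lemma:annihilator} with $h_j=v$ for those $j$.
	The resulting product annihilates $f$ as well as $1_T$, because translations by $\Lambda$ commute with multiplication by $1_\Lambda$.
	By Lemma \ref{lemma:cancellation}(a), it follows that $\prod_{j\in J}\Delta_{h_j}$ annihilates $\Delta_vf$.
	The bracket in \eqref{equation:delta} is a translate of $\Delta_{t_n-s_n}f$, so
	\begin{equation}
		\label{equation:transverse}
		\Bigl(\prod_{j\in J}\Delta_{h_j}\Bigr)\delta=0\qquad\text{for all choices of } h_j\in H_j\cap\Lambda .
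	\end{equation}
	The group $H_j\cap\Lambda$ spans the plane $V_j$.
	So whenever $V_j\neq w^\perp$, we can choose $h_j$ with $h_j\cdot w\neq0$ and delete its factor from \eqref{equation:transverse} by Lemma \ref{lemma:cancellation}(b).
	Since $\delta\neq0$, some factor must remain.
	Hence $V_j=w^\perp$ for some $j\in J$.
	This $j$ is unique, and what remains of \eqref{equation:transverse} is that $\Delta_h\delta=0$ for all $h\in H_j\cap\Lambda$.
	As $\delta(0)=1$, we conclude that $H_j\cap\Lambda\subseteq T'$.

	\emph{The empty coset.}
	By \eqref{equation:splitting}, every point of $\Lambda-a$ has the form $h+(kp-1)a$ with $k\in\Z$ and $h\in H_j\cap\Lambda\subseteq T'$.
	Since $kp-1$ is coprime to $|F|$, Lemma \ref{lemma:dilation} shows that such a point is not in $T'$.
\end{proof}

\section{The Periodicity Result}
\label{section:result}

\subsection{Main Theorem}

\begin{theorem}
	\label{theorem:main}
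	If $p$ is a prime, then every exact cluster $F\subseteq\Z^3$ with $|F|=p^2$ has a weakly periodic tiling.
	In fact, the orbit closure of every $F$-tiling contains a weakly periodic $F$-tiling.
\end{theorem}

\subsection{Proof}

\subsubsection{Notation}

Translating $F$ does not change its tilings, so we assume that $0\in F$ and use the notation of Section \ref{section:lemmas}.
Let $X$ be the orbit closure of an $F$-tiling.
By Lemma \ref{lemma:planes}, at least one of the following two cases occurs.

\subsubsection{Case 1: $m\leq2$}

Take any $T\in X$ and nonzero vectors $g\in H_1$ and $h\in H_m$.
Lemma \ref{lemma:annihilator} gives $\Delta_g\Delta_h1_T=0$.
So on each coset $C=x+\Z g+\Z h$ we can write
\[
	1_T(x+ig+jh)=\alpha(i)+\beta(j),\qquad i,j\in\Z,
\]
for some $\alpha,\beta:\Z\to\Z$.
If neither $\alpha$ nor $\beta$ were constant, the right side would take at least three values.
Hence $T\cap C$ has period $g$ or period $h$.
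Let $T_1$ be the union of those sets $T\cap C$ that have period $g$.
Then $T_1$ has period $g$ and $T\setminus T_1$ has period $h$, so $T$ is weakly periodic.

\subsubsection{Case 2: Every $V_j$ is a plane}

For $T\in X$ and $a\in F\setminus\set0$, let $n_a(T)$ be the number of cosets of $\Lambda_a$ that meet $T$.
Choose $T\in X$ for which $\sum_an_a(T)$ is least.
If $T'$ is in the orbit closure of $T$, then every finite subset of $T'$ lies in a translate of $T$, so $n_a(T')\leq n_a(T)$ for all $a$.
By the choice of $T$, equality holds for all $a$.

We claim that $T\cap C$ is $1$-periodic whenever $C$ is a coset of $\Lambda_a$ that meets $T+a$.
Otherwise, take $T'$ as in Lemma \ref{lemma:emptying}.
Every coset of $\Lambda_a$ that meets $T'$ also meets $T$, while $C-a$ meets $T$ but not $T'$.
So $n_a(T')<n_a(T)$, a contradiction.

Now let $\Gamma=\bigcap_{a\in F\setminus\set0}\Lambda_a$, a finite index subgroup of $\Z^3$.
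It suffices to show that $T\cap D$ is $1$-periodic for each coset $D$ of $\Gamma$.
This is clear if $D\subseteq T$.
If not, then $D$ meets $T+a$ for some $a\in F\setminus\set0$, because $T$ is an $F$-tiling.
By the claim, $T\cap(D+\Lambda_a)$ has a nonzero period.
A positive multiple of this period lies in $\Gamma$, and is therefore a period of $T\cap D$.
This completes the proof of Theorem \ref{theorem:main}. \qed

\begin{remark}
	The same argument reproves Bhattacharya's theorem \cite{Bh} that the orbit closure of any tiling $T$ of $\Z^2$ by a cluster $F$ contains a weakly periodic tiling.
	Assume $0\in F$ and $|F|\geq2$.
	Kari and Szabados \cite{KS} show that a bounded integer-valued function on $\Z^2$ with a nonzero annihilator, such as $1_T$, is annihilated by $\Delta_{v_1}\cdots\Delta_{v_m}$ for some nonzero, pairwise non-parallel vectors $v_j$.
	Put $V_j=\R v_j$, and let $N$ be a positive multiple of $|F|$ such that $H_j=N\Z^2\cap V_j$ lies in $\Z v_j$ for all $j$.
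	Then the conclusion of Lemma \ref{lemma:annihilator} holds throughout the orbit closure of $T$.
	Lemma \ref{lemma:emptying} and Case 2 now apply with $|F|$ in place of $p$ and lines in place of planes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bh}
S.~Bhattacharya.
\newblock Periodicity and decidability of tilings of $\Z^2$.
\newblock {\em Amer. J. Math.}, 142(1):255--266, 2020.

\bibitem{BL}
M.~Boyle and D.~Lind.
\newblock Expansive subdynamics.
\newblock {\em Trans. Amer. Math. Soc.}, 349(1):55--102, 1997.

\bibitem{GT1}
R.~Greenfeld and T.~Tao.
\newblock The structure of translational tilings in $\Z^d$.
\newblock {\em Discrete Anal.}, Paper No. 16, 28 pp., 2021.

\bibitem{GT2}
R.~Greenfeld and T.~Tao.
\newblock A counterexample to the periodic tiling conjecture.
\newblock {\em Ann. of Math. (2)}, 200(1):301--363, 2024.

\bibitem{HK}
P.~Horak and D.~Kim.
\newblock Algebraic method in tilings.
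\newblock {\em arXiv 1603.00051}, 2016.

\bibitem{Ka}
J.~Kari.
\newblock Expansivity and periodicity in algebraic subshifts.
\newblock {\em arXiv 2301.06868}, 2023.

\bibitem{KM}
J.~Kari and E.~Moutot.
\newblock Decidability and periodicity of low complexity tilings.
\newblock {\em arXiv 1904.01267}, 2019.

\bibitem{KS}
J.~Kari and M.~Szabados.
\newblock An algebraic geometric approach to {N}ivat's conjecture.
\newblock {\em Inform. and Comput.}, 271:104481, 2020.

\bibitem{Kh}
A.~Khetan.
\newblock A periodicity result for tilings of $\Z^3$ by clusters of prime-squared cardinality.
\newblock {\em arXiv 2109.14179}, 2021.

\bibitem{LW}
J.~C. Lagarias and Y.~Wang.
\newblock Tiling the line with translates of one tile.
\newblock {\em Invent. Math.}, 124(1-3):341--365, 1996.

\bibitem{OA}
OpenAI.
\newblock A translational tile with no fully periodic tiling in dimension three.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

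\bibitem{Sz}
M.~Szegedy.
\newblock Algorithms to tile the infinite grid with finite clusters.
\newblock In {\em Proc. 39th Annual Symposium on Foundations of Computer Science}, 1998.

\bibitem{TZ1}
H.~Tan and Y.~Zhang.
\newblock Periodic tilings of cardinality twice a prime or nine in arbitrary dimension.
\newblock {\em arXiv 2609.26576}, 2026.

\bibitem{TZ2}
H.~Tan and Y.~Zhang.
\newblock Periodic joint co-tiles of independent tiles.
\newblock {\em arXiv 2610.00099}, 2026.

\bibitem{Ti}
R.~Tijdeman.
\newblock Decomposition of the integers as a direct sum of two subsets.
\newblock In {\em Number Theory (Paris, 1992--1993)}, London Math. Soc. Lecture Note Ser. 215, pages 261--276, 1995.

\end{thebibliography}

\end{document}
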